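\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Periodic solutions for critical fractional problems]{A short proof of the existence of periodic solutions for critical fractional problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ambrosio's theorem on nonconstant H\"older continuous $2\pi$-periodic solutions of
\[
[(-\Delta+m^{2})^{s}-m^{2s}]u=W(x)|u|^{2^{*}_{s}-2}u+f(x,u),
\]
where $s\in(0,1)$, $N\geq 4s$, $m\geq0$ and $2^*_s=\frac{2N}{N-2s}$. We work on the torus and treat $m>0$ and $m=0$ together. The test function is the maximum of the lattice translates of a Sobolev optimizer. This operation does not increase the energy, and one convexity inequality then bounds the linking level. The additional lower bound on $f$ required in the original theorem is superfluous when $N\geq(2+2\sqrt2)s$. In the remaining range we impose it near the maximum point of $W$, as the original proof does.
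\end{abstract}

\maketitle

\section{Introduction}

\noindent
Brezis and Nirenberg \cite{BN} showed that an elliptic equation with critical growth can be solved by pushing a minimax level below a threshold determined by the best Sobolev constant. Capozzi, Fortunato and Palmieri \cite{CFP} extended the method to problems whose linear part is not positive definite; see also \cite{GR,SWW}. Fractional versions with Dirichlet conditions can be found in \cite{SV,Ser,Guo}.

This paper concerns the periodic problem
\begin{equation}\label{P}
[(-\Delta+m^{2})^{s}-m^{2s}]u=W(x)|u|^{q-2}u+f(x,u)\quad\text{on }\T=\R^N/2\pi\Z^N,
\end{equation}
where $s\in(0,1)$, $N>2s$, $m\geq0$ and $q=2^*_s=\frac{2N}{N-2s}$. The operator on the left multiplies the $k$-th Fourier coefficient by $a(k)$, where
\[
a(\xi)=(|\xi|^2+m^2)^s-m^{2s}.
\]
Its kernel consists of the constants. Subcritical periodic problems were studied in \cite{A1,A2,BGQ}, and the critical problem \eqref{P} was solved by Ambrosio \cite{A}, which is the work closest to ours.

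We recall the assumptions of \cite{A}. With $F(x,t)=\int_0^tf(x,\tau)\,d\tau$, they read as follows.
\begin{itemize}
\item[$(f1)$] $f:\R^N\times\R\to\R$ has period $2\pi$ in each $x_i$.
\item[$(f2)$] $f$ is continuous.
\item[$(f3)$] $f(x,t)/t\to0$ as $t\to0$, uniformly in $x$.
\item[$(f4)$] $|f(x,t)|\leq C(1+|t|^{p-1})$ for some $p\in(2,q)$.
\item[$(f5)$] For some $\mu>2$, $0<\mu F(x,t)\leq tf(x,t)$ whenever $t\neq0$.
\item[$(f6)$] On a nonempty open set $\mathcal A\subset[-\pi,\pi]^N$ one has $f(x,t)\geq\bar f(t)$ for a.e.\ $x$ and $t\geq0$, where $\bar F(t)=\int_0^t\bar f$ satisfies
\[
\lim_{\e\to0}\e^{\min\left\{\frac{N+2s}{2},\frac{p(N-2s)}{2}\right\}}\int_0^{1/\e}\bar F\Bigl[\Bigl(\frac{\e^{-1}}{1+t^2}\Bigr)^{\frac{N-2s}{2}}\Bigr]t^{N-1}\,dt=\infty.
\]
\item[$(W1)$] $W$ is continuous, positive and has period $2\pi$ in each $x_i$.
\item[$(W2)$] $W$ attains its maximum at $0$, and $W(x)=W(0)+O(|x|^{2s})$ as $x\to0$.
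\end{itemize}

The following statement combines Theorem 1.1 ($m>0$) and Theorem 1.2 ($m=0$) of \cite{A}.

\begin{thm}\label{thm1}
Let $m\geq0$ and $N\geq4s$, and assume $(f1)$--$(f5)$ and $(W1)$--$(W2)$. If $N<(2+2\sqrt2)s$, assume also $(f6)$ with $0\in\mathcal A$. Then \eqref{P} has a nonconstant weak solution $u\in H^s(\T)$, and $u\in\mathcal C^{0,\alpha}(\T)$ for every $0<\alpha<\min\{1,2s\}$.
\end{thm}

The condition $0\in\mathcal A$ is not printed in \cite{A}, but the proof there depends on it. The energy estimate \cite[Lemma 4.5]{A} applies $F\geq\bar F$ on a ball centred at the origin, and Remark \ref{rem} shows that this estimate can fail if $\mathcal A$ lies elsewhere. We therefore read $(f6)$ as it is used in \cite{A}. The point is immaterial when $N\geq(2+2\sqrt2)s$, in particular when $N\geq5$, since we do not need $(f6)$ there. For $4s\leq N<(2+2\sqrt2)s$, the statement with an arbitrarily placed $\mathcal A$ is proved neither here nor in \cite{A}.

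We deduce Theorem \ref{thm1} from a result valid for all $N>2s$. Let $q'=\frac{q}{q-1}$ and
\[
\gamma=\max\{2,\,q-q'\}=\max\Bigl\{2,\frac{8sN}{N^2-4s^2}\Bigr\},
\]
so that $\gamma=2$ exactly when $N\geq(2+2\sqrt2)s$. Consider the condition
\begin{itemize}
\item[$(f7)$] $\displaystyle\limsup_{t\to+\infty}\,t^{-\gamma}\min_{|x|\leq r_0}F(x,t)=\infty$ for some $r_0>0$.
\end{itemize}

\begin{thm}\label{thm2}
Let $m\geq0$ and $N>2s$, and assume $(f1)$--$(f5)$, $(f7)$ and $(W1)$--$(W2)$. Then the conclusion of Theorem \ref{thm1} holds.
\end{thm}

As in \cite{A}, the solution comes from linking over the constants. The main simplification is the test function. We take the maximum of the lattice translates of a Sobolev optimizer. It agrees with the optimizer on the whole period cell and has no larger energy, so there is no cut-off error to estimate. Its interaction with the constants is controlled by a pointwise convexity inequality, and $F$ has to be estimated only on the core $|x|\leq\e$. We need no extension to a half-cylinder, no verification of the Palais--Smale condition, no Moser iteration and no passage to the limit $m\to0$. The results we quote are the sharp Sobolev inequality in $\R^N$, the Linking Theorem, and classical $L^r$ bounds for Fourier multipliers.

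Several ingredients are borrowed. The argument that a weak limit below the threshold is nonzero comes from \cite{BN}. The error caused by the kernel is the fractional form of the one in \cite{CFP}. Convexity is used for such level estimates in \cite{SWW}, and the number $(2+2\sqrt2)s$ appears for the Dirichlet problem in \cite{Guo}. Our periodization is related to the truncation by composition in \cite{MPSY}. We obtain the Sobolev inequality on $\T$ by averaging over translates of a cut-off function, a device of Lieb \cite{L2}; almost sharp inequalities on general closed manifolds are given in \cite{TYY}. The regularity proof is the argument of Brezis and Kato \cite{BK}, in the contraction form of \cite{CL}.

Section \ref{s2} fixes the notation, and Section \ref{s3} compares $\T$ with $\R^N$. Existence and regularity, which together give Theorem \ref{thm2}, are proved in Sections \ref{s4} and \ref{s5}. Theorem \ref{thm1} is deduced in Section \ref{s6}.

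\section{Preliminaries}\label{s2}

\noindent
We identify $\T$ with $[-\pi,\pi)^N$ and write $|\cdot|_r$ for the norm of $L^r(\T)$. Integrals without a domain are taken over $\T$. The letters $C$ and $d$ denote positive constants that may change from line to line and never depend on $\e$. We set $\nu=\frac{N-2s}{2}$, so that
\[
\nu q=N,\qquad \nu(q-2)=2s,\qquad \tfrac12-\tfrac1q=\tfrac sN .
\]

For a real function $u=(2\pi)^{-N/2}\sum_kc_ke^{ik\cdot x}$, let
\[
[u]_\T^2=\sum_k|k|^{2s}|c_k|^2,\qquad Q(u)=\sum_ka(k)|c_k|^2 .
\]
Since $|\xi|^{2s}-m^{2s}\leq a(\xi)\leq|\xi|^{2s}$, we have
\begin{equation}\label{Q}
[u]_\T^2-m^{2s}|u|_2^2\leq Q(u)\leq[u]_\T^2 .
\end{equation}
For every $m\geq0$, the formula $\|u\|^2=Q(u)+|u|_2^2$ defines an equivalent Hilbert norm on $H=H^s(\T)$, the space called $\mathbb H^s_m$ in \cite{A}. The embedding $H\subset L^r(\T)$ is continuous for $r=q$ (see Lemma \ref{sob}). It is compact for $r=2$ because $a(k)\to\infty$, and hence for all $r<q$ by interpolation.

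By $(f3)$ and $(f4)$, for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{growth}
|f(x,t)|\leq\eta|t|+C_\eta|t|^{p-1}.
\end{equation}
By $(f5)$, $F\geq0$ and $F(x,t)/t^\mu$ is nondecreasing in $t>0$. In particular, $F(x,\cdot)$ increases on $[0,\infty)$. The function $g(x,t)=W(x)|t|^{q-2}t+f(x,t)$ satisfies $|g(x,t)|\leq C(|t|+|t|^{q-1})$, so
\[
\J(u)=\frac12Q(u)-\frac1q\int W|u|^q-\int F(x,u)
\]
is of class $\mathcal C^1$ on $H$. Its critical points are the weak solutions of \eqref{P}.

On $\R^N$ we use the unitary Fourier transform and set $[U]^2_{\R^N}=\int_{\R^N}|\xi|^{2s}|\hat U|^2d\xi$. Define $C_{N,s}$ by $C_{N,s}\int_{\R^N}|e^{i\xi\cdot h}-1|^2|h|^{-N-2s}dh=|\xi|^{2s}$. Plancherel's theorem gives, with the same constant for $D=\R^N$ and for $D=\T$,
\begin{equation}\label{gag}
[U]_D^2=C_{N,s}\int_{\R^N}\int_D|U(x+h)-U(x)|^2\,dx\,\frac{dh}{|h|^{N+2s}} .
\end{equation}

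\begin{thm}[\cite{L1,CT}]\label{lieb}
There is $S_*>0$ such that $S_*\|U\|^2_{L^q(\R^N)}\leq[U]^2_{\R^N}$ for all $U\in\dot H^s(\R^N)$. The function $(1+|x|^2)^{-\nu}$ belongs to $\dot H^s(\R^N)$ and gives equality.
\end{thm}

Let
\[
w_\e(x)=\kappa\Bigl(\frac{\e}{\e^2+|x|^2}\Bigr)^{\nu}=\e^{-\nu}w_1(x/\e),
\]
where $\kappa>0$ is chosen so that $[w_\e]^2_{\R^N}=W(0)\int_{\R^N}w_\e^q$. This common value does not depend on $\e$, and we call it $\ell$. Equality in Theorem \ref{lieb} reads
\begin{equation}\label{ell}
S_*\bigl(\ell/W(0)\bigr)^{2/q}=\ell .
\end{equation}
The energy threshold is $c^*=\frac sN\ell=\frac sNW(0)^{-\frac{N-2s}{2s}}S_*^{\frac N{2s}}$.

\section{Comparison with the whole space}\label{s3}

\noindent
In this section we transfer to $\T$ first the Sobolev inequality and then its optimizers.

\begin{lem}\label{sob}
For all $u\in H$ we have $S_*|u|_q^2\leq Q(u)+C|u|_2^2$.
\end{lem}

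\begin{proof}
By density we may assume that $u$ is a trigonometric polynomial. Fix a real $\chi\in\mathcal C_c^\infty((-\pi,\pi)^N)$ with $\int\chi^2=1$. For $z\in\T$, define $U_z(x)=\chi(x)u(x+z)$ on $\R^N$. Viewing $\chi$ also as a function on $\T$, we have $u^2=\int\chi(\cdot-z)^2u^2\,dz$. Minkowski's inequality in $L^{q/2}(\T)$ and Theorem \ref{lieb} give
\[
S_*|u|_q^2\leq S_*\int\|U_z\|_{L^q(\R^N)}^2\,dz\leq\int[U_z]^2_{\R^N}\,dz=\sum_k|c_k|^2\int_{\R^N}|\xi+k|^{2s}|\hat\chi(\xi)|^2\,d\xi .
\]
The equality is Parseval's identity in $z$, applied to $\hat U_z(\xi)=(2\pi)^{-N/2}\sum_kc_k\hat\chi(\xi-k)e^{ik\cdot z}$. Since $|\hat\chi|^2$ is an even probability density, Jensen's inequality bounds the last integral by $(|k|^2+|\nabla\chi|_2^2)^s\leq|k|^{2s}+C$. Now use \eqref{Q}.
\end{proof}

Our test function is
\[
v_\e(x)=\max_{j\in\Z^N}w_\e(x+2\pi j).
\]
It is periodic. It equals $w_\e$ on $[-\pi,\pi]^N$, because $w_\e$ is radially decreasing.

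\begin{lem}\label{test}
We have $v_\e\in H$ and
\[
Q(v_\e)\leq\ell,\qquad\int Wv_\e^q\geq\ell-C\e^{2s},\qquad\int v_\e^{q-1}\leq C\e^\nu .
\]
\end{lem}

\begin{proof}
Two maxima differ by at most the largest difference of corresponding terms, so
\[
|v_\e(x+h)-v_\e(x)|^2\leq\sum_{j\in\Z^N}|w_\e(x+h+2\pi j)-w_\e(x+2\pi j)|^2 .
\]
Integrating over $x\in\T$ and using \eqref{Q} and \eqref{gag}, we get $Q(v_\e)\leq[v_\e]_\T^2\leq[w_\e]^2_{\R^N}=\ell$.

By $(W2)$, if $L$ is large, then $W(0)-L|x|^{2s}$ is at most $W(x)$ on $[-\pi,\pi]^N$ and negative outside this cube. Hence
\[
\int Wv_\e^q\geq\int_{\R^N}\bigl(W(0)-L|x|^{2s}\bigr)w_\e^q=\ell-L\e^{2s}\int_{\R^N}|x|^{2s}w_1^q .
\]
Finally, $\int v_\e^{q-1}\leq\int_{\R^N}w_\e^{q-1}=\e^\nu\int_{\R^N}w_1^{q-1}$. Both integrals involving $w_1$ are finite, since their integrands decay like $|x|^{2s-2N}$ and $|x|^{-N-2s}$.
\end{proof}

\section{Periodic solutions on the torus}\label{s4}

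\noindent
In Sections \ref{s4} and \ref{s5} the assumptions of Theorem \ref{thm2} are in force. We use Rabinowitz's Linking Theorem \cite{Rab} in the form that assumes no compactness; see \cite[Theorems 2.9 and 2.12]{W}.

\begin{thm}\label{link}
Let $X=Y\oplus Z$ be a Banach space with $\dim Y<\infty$, let $z\in Z\setminus\{0\}$ and $0<\rho<R$. Set
\[
M=\{y+tz:\ y\in Y,\ t\geq0,\ \|y+tz\|\leq R\},
\]
and let $\partial M$ be its boundary in $Y\oplus\R z$. If $\J\in\mathcal C^1(X,\R)$ and
\[
b:=\inf\{\J(u):u\in Z,\ \|u\|=\rho\}>\max_{\partial M}\J,
\]
then there are $c\in[b,\max_M\J]$ and a sequence $(u_j)$ with $\J(u_j)\to c$ and $\J'(u_j)\to0$.
\end{thm}

Note that $\J\leq0$ on the constants. The next lemma is the main estimate.

\begin{lem}\label{level}
For some $\e>0$ we have $\J<c^*$ on the half-plane $P_\e=\{y+tv_\e:y\in\R,\ t\geq0\}$.
\end{lem}

\begin{proof}
For $A>0$ and $B\in\R$,
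\[
|A+B|^q\geq A^q+qA^{q-1}B+d|B|^q .
\]
Indeed, by homogeneity we may take $A=1$. The quotient $(|1+B|^q-1-qB)/|B|^q$ is continuous and positive for $B\neq0$, and it tends to $\infty$ as $B\to0$ and to $1$ as $|B|\to\infty$.

Let $\e<1$ and $\delta=\e^{N-\nu\gamma}=\max\{\e^{2s},\e^{\nu q'}\}$. The inequality above, Lemma \ref{test} and Young's inequality give, for all $y\in\R$,
\[
\int W|v_\e+y|^q\geq\ell-C\e^{2s}-C\e^\nu|y|+d|y|^q\geq\ell-C_1\delta+d_1|y|^q,
\]
with positive constants $C_1$ and $d_1$. From now on $\e$ is so small that $C_1\delta\leq\ell/2$.

Suppose that, for each small $\e$, some $u\in P_\e$ has $\J(u)\geq c^*$. Then $u$ is not constant, so $u=t(v_\e+y)$ with $t>0$ and $y\in\R$. Since $Q(u)=t^2Q(v_\e)\leq t^2\ell$,
\begin{equation}\label{key}
c^*+\int F(x,u)\leq\frac{t^2}{2}\ell-\frac{t^q}{q}\bigl(\ell-C_1\delta+d_1|y|^q\bigr).
\end{equation}
As $F\geq0$, it follows that $t^2\ell\geq2c^*$ and $t^{q-2}(\ell/2+d_1|y|^q)\leq q\ell/2$. Thus $d\leq t\leq C$ and $|y|\leq C$. Because $\frac{t^2}2-\frac{t^q}q\leq\frac sN$, inequality \eqref{key} now yields
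\[
\int F(x,u)\leq C\delta .
\]

On the ball $|x|\leq\e$ we have $v_\e\geq\kappa(2\e)^{-\nu}$. For small $\e$ this gives $u\geq\tau:=d_2\e^{-\nu}$ on that ball, with $d_2>0$ independent of $\e$. Since $F\geq0$ and $F(x,\cdot)$ increases on $[0,\infty)$, we obtain
\[
\e^N\min_{|x|\leq r_0}F(x,\tau)\leq C\delta=C\e^{N-\nu\gamma}.
\]
Hence $\min_{|x|\leq r_0}F(x,\tau)\leq C\tau^\gamma$ for all large $\tau$, contrary to $(f7)$.
\end{proof}

\begin{lem}\label{exist}
Problem \eqref{P} has a nonconstant weak solution.
\end{lem}

\begin{proof}
Fix $\e$ as in Lemma \ref{level}. Let $Y$ be the constants, $Z$ the functions in $H$ with mean zero, and $z\neq0$ the component of $v_\e$ in $Z$. Then $P_\e=\{y+tz:y\in Y,\ t\geq0\}$. Since $\min_{k\neq0}a(k)>0$, we have $Q(u)\geq d\|u\|^2$ on $Z$. By \eqref{growth} with $\eta$ small,
\[
\J(u)\geq d\|u\|^2-C\|u\|^p-C\|u\|^q\quad\text{on }Z,
\]
so $b>0$ if $\rho$ is small. All norms on the plane $Y\oplus\R z$ are equivalent and $F\geq0$, so $\J\to-\infty$ at infinity in this plane. Thus $\J\leq0$ on $\partial M$ if $R$ is large. As $M$ is a compact subset of $P_\e$, Theorem \ref{link} provides $(u_j)$ with
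\[
\J(u_j)\to c\in(0,c^*),\qquad\J'(u_j)\to0 .
\]

By $(f5)$,
\[
\frac sN\int W|u_j|^q\leq\J(u_j)-\frac12\langle\J'(u_j),u_j\rangle\leq C(1+\|u_j\|).
\]
The definition of $\J$ then gives $\|u_j\|^2\leq C(1+|u_j|_q^q)\leq C(1+\|u_j\|)$, so $(u_j)$ is bounded. Along a subsequence, $u_j\to u$ weakly in $H$, almost everywhere, and strongly in $L^2$ and $L^p$. The functions $g(x,u_j)$ are bounded in $L^{q'}$ and converge a.e.\ to $g(x,u)$, so they converge weakly in $L^{q'}$. Therefore $\J'(u)=0$.

Assume that $u=0$. Then $\int F(x,u_j)$ and $\int f(x,u_j)u_j$ tend to $0$ by \eqref{growth}. From $\langle\J'(u_j),u_j\rangle\to0$ and $\J(u_j)\to c$ we see that $Q(u_j)$ and $\int W|u_j|^q$ both tend to $\lambda=\frac Nsc\in(0,\ell)$. Lemma \ref{sob} gives $S_*(\lambda/W(0))^{2/q}\leq\lambda$. Comparing with \eqref{ell} we get $\lambda\geq\ell$, a contradiction.

So $u\neq0$. Finally, no constant $y\neq0$ solves \eqref{P}, because $a(0)=0$ while $yg(x,y)>0$.
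\end{proof}

\section{H\"older continuity of solutions of \eqref{P}}\label{s5}

\noindent
Let $\mathcal R$ be the Fourier multiplier on $\T$ with symbol $(1+a(k))^{-1}$. For $1<r<\infty$, it is bounded
\begin{align}
&\text{from }L^r\text{ to }L^{\tilde r},&&\text{if }\tfrac1{\tilde r}=\tfrac1r-\tfrac{2s}N>0,\label{R1}\\
&\text{from }L^r\text{ to }\mathcal C^{0,\alpha},&&\text{if }0<\alpha<\min\{1,2s-\tfrac Nr\}.\label{R2}
\end{align}
For $(1-\Delta)^{-s}$ in place of $\mathcal R$, these are the Sobolev embeddings of the periodic Bessel potential spaces \cite[Chapter 3]{ST}. The two operators differ by the multiplier $\sigma(\xi)=(1+|\xi|^2)^s/(1+a(\xi))$. This function is continuous on $\R^N$ and satisfies $|\partial^\beta\sigma(\xi)|\leq C_\beta|\xi|^{-|\beta|}$ for all $\beta$ and $\xi\neq0$. Every such function is a bounded multiplier on $L^r(\T)$, by Mikhlin's theorem and transference \cite[Theorems 6.2.7 and 4.3.7]{G}.

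\begin{lem}\label{reg}
Every weak solution $u\in H$ of \eqref{P} lies in $\mathcal C^{0,\alpha}(\T)$ for all $0<\alpha<\min\{1,2s\}$.
\end{lem}

\begin{proof}
Write $u+g(x,u)=Vu$ with $|V|\leq C(1+|u|^{q-2})$. Then $V\in L^{N/2s}$ and $u=\mathcal R(Vu)$. For $K>0$, let $V_K=V\mathbf 1_{\{|u|>K\}}$. Then $u$ is a fixed point of
\[
\Phi(\varphi)=\mathcal R(V_K\varphi)+\mathcal R\bigl(Vu\mathbf 1_{\{|u|\leq K\}}\bigr),
\]
and the last term is a bounded function by \eqref{R2}. Let $q\leq r<\infty$. Since $\frac1r+\frac{2s}N\leq\frac1{q'}<1$, H\"older's inequality and \eqref{R1} give
\[
|\mathcal R(V_K\varphi)|_r\leq C_r|V_K|_{N/2s}\,|\varphi|_r .
\]
Now $|V_K|_{N/2s}\to0$ as $K\to\infty$, so for large $K$ the map $\Phi$ is a contraction of both $L^q$ and $L^r$. Its fixed point in $L^r\subset L^q$ must be $u$. Thus $u$, and with it $u+g(x,u)$, belongs to $L^r$ for every finite $r$. The claim follows from \eqref{R2}.
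\end{proof}

Lemmas \ref{exist} and \ref{reg} prove Theorem \ref{thm2}.

\section{Periodic solutions under assumption $(f6)$}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm1}]
It suffices to check $(f7)$. By $(f5)$ we have $F(x,t)\geq dt^\mu$ for $t\geq1$, so $(f7)$ holds whenever $\mu>\gamma$. This settles the case $N\geq(2+2\sqrt2)s$, in which $\gamma=2$.

In the other case $2<\gamma<q-1$. Put $\theta=\min\{p,q-1\}>2$, so that the power of $\e$ in $(f6)$ is $\e^{\nu\theta}$. Decreasing $\mu$ if necessary, we may assume $2<\mu\leq\theta$. Choose $r_0$ with $\{|x|\leq r_0\}\subset\mathcal A$. Then $\bar F(t)\leq\min_{|x|\leq r_0}F(x,t)$ for $t\geq0$.

If $(f7)$ fails, this and $(f4)$ give $\bar F(t)\leq Ct^{\min\{p,\gamma\}}\leq Ct^\theta$ for $t\geq1$. For $0\leq t\leq1$, $(f5)$ gives $\bar F(t)\leq Ct^\mu$. Hence the expression under the limit in $(f6)$ is at most
\[
C\sum_{\beta\in\{\mu,\theta\}}\e^{\nu(\theta-\beta)}\int_0^\infty\frac{t^{N-1}\,dt}{(1+t^2)^{\nu\beta}} .
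\]
The integrals converge, because $2\nu\beta>2(N-2s)\geq N$. So the expression stays bounded as $\e\to0$, contrary to $(f6)$.
\end{proof}

\begin{rem}\label{rem}
The following example, which is not used above, shows that the position of $\mathcal A$ matters for the level estimate. Take $N=4s$, so that $q=4$, $\nu=s$ and $c^*=\ell/4$. Let $W$ satisfy $(W1)$--$(W2)$ with $W(0)=1$. Let $\zeta\geq0$ be continuous, periodic, not identically zero, and equal to zero near the origin. Set
\[
F(x,t)=\bigl(1+\zeta(x)|t|\bigr)\frac{|t|^5}{1+|t|^{5/2}} .
\]
Then $(f1)$--$(f6)$ hold with $\mu=\frac52$, $p=\frac72$ and $\mathcal A=\{\zeta>\frac12\max\zeta\}$.

Let $v=\phi v_\e$, where $\phi$ is smooth and periodic, $0\leq\phi\leq1$, and $\phi=1$ near $0$. By scaling,
\[
|v|_4^4=\ell+O(\e^{4s}),\quad|v|_3^3\geq d\e^s,\quad|v|_{5/2}^{5/2}=O(\e^{3s/2}),\quad|v|_2^2=O(\e^{2s}|\log\e|).
\]
Take $y=-\eta\e^{s/3}$ with $\eta>0$ small and fixed. Expanding the fourth power gives $\int W(v+y)^4\leq\ell-d\e^{4s/3}$ for small $\e$. Lemma \ref{sob} gives $Q(v+y)=Q(v)\geq\ell-O(\e^{2s}|\log\e|)$. Moreover, $\int F(x,v+y)\leq C\int(v^{5/2}+|y|^5)=O(\e^{3s/2})$. Therefore $\J(v+y)>c^*$ for all small $\e$.

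For a suitable $\phi$, the function $v+y$ is the trace of an element of the half-plane considered in \cite[Lemma 4.5]{A}. The extended functional of \cite{A} is bounded below by $\J$ evaluated at the trace, so the estimate of that lemma fails for these data. The example says nothing against the existence of solutions.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A1} V. Ambrosio, \emph{Periodic solutions for the non-local operator $(-\Delta+m^2)^s-m^{2s}$ with $m\geq0$}, Topol. Methods Nonlinear Anal. 49 (2017), 75--104.

\bibitem{A} V. Ambrosio, \emph{Periodic solutions for critical fractional problems}, Calc. Var. Partial Differential Equations 57 (2018). Our numbering follows arXiv:1712.02091.

\bibitem{A2} V. Ambrosio, \emph{On the existence of periodic solutions for a fractional Schr\"odinger equation}, Proc. Amer. Math. Soc. 146 (2018), 3767--3775.

\bibitem{BGQ} B. Barrios, J. Garc\'ia-Meli\'an and A. Quaas, \emph{Periodic solutions for the one-dimensional fractional Laplacian}, arXiv:1803.08739.

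\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CFP} A. Capozzi, D. Fortunato and G. Palmieri, \emph{An existence result for nonlinear elliptic problems involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 463--470.

\bibitem{CL} W. Chen and C. Li, \emph{Methods on Nonlinear Elliptic Equations}, AIMS, 2010.

\bibitem{CT} A. Cotsiolis and N. K. Tavoularis, \emph{Best constants for Sobolev inequalities for higher order fractional derivatives}, J. Math. Anal. Appl. 295 (2004), 225--236.

\bibitem{GR} F. Gazzola and B. Ruf, \emph{Lower-order perturbations of critical growth nonlinearities in semilinear elliptic equations}, Adv. Differential Equations 2 (1997), 555--572.

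\bibitem{G} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{Guo} H. Guo, \emph{Multiple solutions for Brezis--Nirenberg problems with fractional Laplacian}, Electron. J. Differential Equations 2016, No. 153, 1--20.

\bibitem{L1} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{L2} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

\bibitem{MPSY} S. Mosconi, K. Perera, M. Squassina and Y. Yang, \emph{The Brezis--Nirenberg problem for the fractional $p$-Laplacian}, Calc. Var. Partial Differential Equations 55 (2016), Art. 105.

\bibitem{Rab} P. H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS 65, Amer. Math. Soc., 1986.

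\bibitem{ST} H.-J. Schmeisser and H. Triebel, \emph{Topics in Fourier Analysis and Function Spaces}, Wiley, 1987.

\bibitem{Ser} R. Servadei, \emph{A critical fractional Laplace equation in the resonant case}, Topol. Methods Nonlinear Anal. 43 (2014), 251--267.

\bibitem{SV} R. Servadei and E. Valdinoci, \emph{The Brezis--Nirenberg result for the fractional Laplacian}, Trans. Amer. Math. Soc. 367 (2015), 67--102.

\bibitem{SWW} A. Szulkin, T. Weth and M. Willem, \emph{Ground state solutions for a semilinear problem with critical exponent}, Differential Integral Equations 22 (2009), 913--926.

\bibitem{TYY} H. Tan, Z. Yan and Z. Yang, \emph{Sharp fractional Sobolev embeddings on closed manifolds}, arXiv:2512.18770.

\bibitem{W} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
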